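\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{thm}
\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\Ass{\operatorname{Ass}}
\def\BB{\mathrm{B}}
\def\D{\mathsf{D}}
\def\E{\mathbb{E}}
\def\e{\mathrm{E}}
\def\ee{{}^{\mathsf{s}}\mathbb{E}}
\def\EE{\mathbf{E}}
\def\ge{\geqslant}
\def\H{\mathrm{H}}
\def\Hom{\operatorname{Hom}}
\def\le{\leqslant}
\def\LL{\mathbf{L}}
\def\lt{\otimes^{\mathbf{L}}}
\def\M{\mathsf{M}}
\def\Mod{\operatorname{\mathsf{Mod}}}
\def\NN{\mathbb{N}}
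\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\Spec{\operatorname{Spec}}
\def\SS{\mathbf{S}}
\def\supp{\operatorname{supp}}
\def\T{\mathrm{T}}
\def\Tor{\operatorname{Tor}}
\def\V{\mathrm{V}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathbb{Z}}
\def\ZZ{\mathrm{Z}}
\begin{document}
\title{A short proof of the Matsui--Takahashi filtration theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Fix a commutative noetherian ring $R$.
Matsui and Takahashi showed that the small support matches three filtrations, given by the $n$-wide subcategories of $\Mod R$, the $n$-coherent subsets of $\Spec R$ and the $n$-uniform subcategories of $\D(\Mod R)$.
We give a short proof of their theorem in full, based on one noetherian induction and on dimension shifting in Koszul cohomology.
No classification theorem is assumed: those of Gabriel, Neeman, Krause, Takahashi and Angeleri H\"ugel--Marks--\v{S}\v{t}ov\'{\i}\v{c}ek--Takahashi--Vit\'oria that the statement contains are proved along the way.
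\end{abstract}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A subcategory of an abelian category is {\em wide} when kernels, cokernels and extensions do not lead out of it, and {\em localizing} when the same is true of subobjects, quotients, extensions and coproducts.
In a triangulated category, the word {\em localizing} refers to the thick subcategories stable under coproducts.

Over a commutative noetherian ring $R$, such subcategories are governed by the prime spectrum.
The localizing subcategories of $\Mod R$ correspond to the specialization-closed subsets of $\Spec R$ by Gabriel \cite{Gab}, and the wide subcategories closed under direct sums to the coherent subsets by Krause \cite{Kra}.
Arbitrary subsets correspond to the localizing subcategories of $\D(\Mod R)$ by Neeman \cite{Nee}, and to certain subcategories of $\Mod R$ by Takahashi \cite{Tak}.
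The generalization-closed coherent subsets are treated by Angeleri H\"ugel, Marks, \v{S}\v{t}ov\'{\i}\v{c}ek, Takahashi and Vit\'oria \cite{epi}.
Building on the $n$-wide subcategories of \cite{cd}, Matsui and Takahashi \cite[Theorem 1.1]{MT} interpolate between all these results as follows.
The terminology is recalled in Section 2.

\begin{thm}[Matsui--Takahashi]\label{main}
For a commutative noetherian ring $R$ and $n\in\NN\cup\{\infty\}$, put
$$
\begin{array}{ll}
\EE=\{\text{$(\ee,\oplus,\ominus)$-closed subcategories of $\Mod R$}\}, & \EE_n=\{\text{$n$-wide $(\E,\oplus)$-closed subcategories of $\Mod R$}\},\\
\SS=\{\text{subsets of $\Spec R$}\}, & \SS_n=\{\text{$n$-coherent members of $\SS$}\},\\
\LL=\{\text{localizing subcategories of $\D(\Mod R)$}\}, & \LL_n=\{\text{$n$-uniform members of $\LL$}\}.
\end{array}
$$
Let $\EE',\EE'_n,\LL',\LL'_n$ consist of the $\Pi$-closed members of $\EE,\EE_n,\LL,\LL_n$, and let $\SS',\SS'_n$ consist of the generalization-closed members of $\SS,\SS_n$.
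\begin{enumerate}[\rm(1)]
\item
The following inclusions hold, and $\X\mapsto\supp\X$ defines vertical bijections that make the diagram commute.
$$
\xymatrix@C1.8pc@R1.5pc{
\EE\ar@{=}[r]\ar[d]^\cong & \EE_\infty\ar@{}[r]|\supseteq\ar[d]^\cong & \cdots\ar@{}[r]|\supseteq & \EE_n\ar@{}[r]|\supseteq\ar[d]^\cong & \cdots\ar@{}[r]|\supseteq & \EE_1\ar@{}[r]|\supseteq\ar[d]^\cong & \EE_0\ar[d]^\cong\\
\SS\ar@{=}[r] & \SS_\infty\ar@{}[r]|\supseteq & \cdots\ar@{}[r]|\supseteq & \SS_n\ar@{}[r]|\supseteq & \cdots\ar@{}[r]|\supseteq & \SS_1\ar@{}[r]|\supseteq & \SS_0\\
\LL\ar@{=}[r]\ar[u]_\cong & \LL_\infty\ar@{}[r]|\supseteq\ar[u]_\cong & \cdots\ar@{}[r]|\supseteq & \LL_n\ar@{}[r]|\supseteq\ar[u]_\cong & \cdots\ar@{}[r]|\supseteq & \LL_1\ar@{}[r]|\supseteq\ar[u]_\cong & \LL_0\ar[u]_\cong
}
$$
\item
The same is true with a prime on every entry.
\item
For $n=0,1$ the members of these sets are exactly the following.
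$$
\begin{array}{l|l|l}
\text{subcategories of $\Mod R$} & \text{subsets of $\Spec R$} & \text{subcategories of $\D(\Mod R)$}\\ \hline
\EE_1\colon\text{$\oplus$-closed wide} & \SS_1\colon\text{coherent} & \LL_1\colon\text{cohomology-closed localizing}\\
\EE_0\colon\text{localizing} & \SS_0\colon\text{specialization-closed} & \LL_0\colon\text{smashing}\\
\EE'_1\colon\text{bireflective Giraud} & \SS'_1\colon\text{generalization-closed coherent} & \LL'_1\colon\text{cohomology-closed bilocalizing}\\
\EE'_0\colon\text{bilocalizing} & \SS'_0\colon\text{clopen} & \LL'_0\colon\text{bismashing}
\end{array}
$$
\end{enumerate}
\end{thm}

The proof in \cite{MT} imports the theorems of Gabriel, Neeman and Takahashi, as well as Krause's lemma on injective hulls.
It reaches $n=\infty$ through localization and the vanishing of local cohomology above the Krull dimension, and it describes $\LL_1$ through the resolutions of Nakamura and Yoshino \cite{NY}.
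It takes closure under products from \cite{Nee11}, and describes $\EE'_1$ through the theory of ring epimorphisms.

The proof given here uses none of these.
Beyond basic homological algebra, its only input is Matlis' description of the injective modules (Remark \ref{matlis}).
It rests on two lemmas.
By the first, a localizing subcategory contains every bounded above complex whose terms it contains.
This gives closure under $\infty$-cokernels, and with a noetherian induction it gives Neeman's classification.
The second is dimension shifting for the localized Koszul cohomology functors $\T_\p^i$, which detect associated primes in degree zero and the small support in all degrees together.
This gives Takahashi's classification and all the filtrations, with no reduction to finite Krull dimension.
Part (3) is then deduced with the help of a single exact triangle, from which the required adjoints are written down explicitly.

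Many ingredients have earlier sources.
Reducing the classification of $\LL$ to generation by the residue fields is Neeman's idea.
The closest treatment known to us is that of Alonso, Jerem\'{\i}as and Loureiro \cite{AJL}, who prove generation by local cohomology and Zorn's lemma; see also \cite{BGS}.
We use the customary maximal counterexample among ideals instead.
That Koszul complexes detect support and depth is classical \cite{Fox,FI}, and closure under $\infty$-cokernels was already observed in \cite{Tak}.
Steps taken over from \cite{MT} and \cite{Tak} are marked where they occur, and are proved in full.

The paper is arranged as follows.
Section 2 fixes the terminology.
Section 3 classifies the localizing subcategories of $\D(\Mod R)$, and Section 4 establishes part (1) of the theorem.
Section 5 deals with products and with $n=0,1$, which completes the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
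\section{Preliminaries}

This section collects the definitions from \cite{MT} and the facts that we use without proof.

\begin{conv}
The ring $R$ is commutative and noetherian, and $\NN=\{0,1,2,\dots\}$.
Subcategories are full, are closed under isomorphisms and contain $0$.
The words $\oplus$-closed, $\ominus$-closed and $\Pi$-closed refer to direct sums, direct summands and direct products.
We write $\D$ for the unbounded derived category $\D(\Mod R)$ and regard modules as complexes in degree zero; this identification preserves direct sums and products.
For $\X\subseteq\D$, the subcategory $\X^\perp$ consists of the $Y\in\D$ with $\RHom_R(X,Y)\cong0$ for all $X\in\X$.

We denote by $\e(M)$ the injective hull of a module $M$, by $\E^j(M)$ the $j$th term of its minimal injective resolution, and by $\mho^jM$ its $j$th cosyzygy.
Thus $\mho^0M=M$ and $\E^j(M)=\e(\mho^jM)$.
The residue field at a prime $\p$ is $\kappa(\p)$.
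The letter $n$ stands for an element of $\NN\cup\{\infty\}$.
For $n=\infty$, a sequence written as $X^0\to\cdots\to X^n$ or $X_n\to\cdots\to X_0$ is understood to be infinite.
\end{conv}

\begin{dfn}
\begin{enumerate}[(1)]
\item
A subcategory $\X$ of $\Mod R$ is closed under {\em $n$-kernels} if $M\in\X$ whenever there is an exact sequence $0\to M\to X^0\to\cdots\to X^n$ with all $X^j\in\X$.
Closure under {\em $n$-cokernels} is defined in the same way by exact sequences $X_n\to\cdots\to X_0\to M\to0$.
If $\X$ is closed under both and under extensions, it is {\em $n$-wide}.
So {\em wide} means $1$-wide, and {\em localizing} means $0$-wide and $\oplus$-closed.
\item
A subcategory $\X$ of $\Mod R$ is {\em $\E$-closed} if $M\in\X$ implies that $\E^j(M)\in\X$ for all $j$, and {\em $\ee$-closed} if the converse holds as well.
It is {\em bireflective Giraud} if its inclusion into $\Mod R$ has an exact left adjoint and a right adjoint.
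\item
A subset $\Phi$ of $\Spec R$ is {\em $n$-coherent} if, for each exact sequence $I_n\to\cdots\to I_0\to C\to0$ with every $I_j$ injective and $\Ass I_j\subseteq\Phi$, the module $C$ embeds in an injective module $J$ with $\Ass J\subseteq\Phi$.
For $n=1$ this is the definition of a {\em coherent} subset in \cite{Kra}.
\item
A subcategory $\X$ of $\D$ is {\em $n$-uniform} if $\ZZ^iX$ and $X^i/\BB^iX$ lie in $\X$ for all $X\in\X$ and $i\in\Z$ such that $\H^jX=0$ for $0<|j-i|<n$ and $X^j\in\X$ for $|j-i|\le n$.
It is {\em cohomology-closed} if $\H^iX\in\X$ for all $X\in\X$ and $i\in\Z$.
\item
A subcategory of $\D$ is {\em localizing} if it is thick and $\oplus$-closed.
In either $\Mod R$ or $\D$, {\em bilocalizing} means localizing and $\Pi$-closed.
A thick subcategory of $\D$ is {\em smashing} if its inclusion has a right adjoint that preserves direct sums.
It is {\em bismashing} if, in addition, it is bilocalizing and its inclusion has a left adjoint that preserves direct products.
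\end{enumerate}
\end{dfn}

\begin{nota}
The {\em (small) support} of $X\in\D$ is $\supp X=\{\p\in\Spec R\mid X\lt_R\kappa(\p)\not\cong0\}$, and $\supp\X=\bigcup_{X\in\X}\supp X$.
For $\Phi\subseteq\Spec R$ we set
$$
\D_\Phi=\{X\in\D\mid\supp X\subseteq\Phi\},\qquad\M_\Phi=\D_\Phi\cap\Mod R.
$$
The functors $-\lt_R\kappa(\p)$ are exact and preserve direct sums.
Hence $\D_\Phi$ is localizing, and $\M_\Phi$ is closed under direct sums, direct summands and extensions.
\end{nota}

\begin{rem}\label{matlis}
We freely use the formal properties of $\lt_R$ and $\RHom_R$ on $\D$ (see \cite{Spa}), and the following facts from \cite[\S18]{M}.
An injective module $I$ is a direct sum of modules $\e(R/\p)$, and the primes that occur are those in $\Ass I$.
The elements of $\p$ act locally nilpotently on $\e(R/\p)$, and the elements outside $\p$ act bijectively.
Finally, $\Ass\e(M)=\Ass M$ for every module $M$.
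\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of localizing subcategories of $\D(\Mod R)$}

Our aim in this section is the bijection $\LL\to\SS$.
We start with two computations of supports.

\begin{lem}\label{supp}
Let $X,Y\in\D$ and $\p,\q\in\Spec R$.
\begin{enumerate}[\rm(1)]
\item
The complex $X\lt_R\kappa(\p)$ is a direct sum of shifts of $\kappa(\p)$, and $\supp(X\lt_RY)=\supp X\cap\supp Y$.
\item
One has $\supp\kappa(\q)=\{\q\}$ and $\supp\e(R/\q)\subseteq\{\q\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A complex of vector spaces is the direct sum of its shifted cohomologies, which gives the first claim.
It follows that $Y\lt_R(X\lt_R\kappa(\p))$ is a direct sum of shifts of $Y\lt_R\kappa(\p)$, indexed by a set which is nonempty exactly when $\p\in\supp X$.

(2) Let $N$ be $\kappa(\q)$ or $\e(R/\q)$.
If $\p\ne\q$, choose $x$ in exactly one of these primes.
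It acts bijectively on one of $N,\kappa(\p)$ and locally nilpotently on the other.
It therefore acts in both ways on each $\Tor_i^R(N,\kappa(\p))$, which must vanish.
On the other hand, $\kappa(\q)\otimes_R\kappa(\q)\ne0$.
\end{proof}

The first half of the next lemma is the usual telescope argument \cite{BN}, and it does the work in the second half.

\begin{lem}\label{gen}
Let $\X$ be a localizing subcategory of $\D$.
\begin{enumerate}[\rm(1)]
\item
A bounded above complex with all terms in $\X$ lies in $\X$.
In particular, $\X\cap\Mod R$ is closed under $\infty$-cokernels.
\item
If $\X$ contains $\kappa(\p)$ for every prime $\p$, then it contains $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Such a complex $X$ is the union of its hard truncations $X^{\ge-j}$, $j\in\NN$, which are bounded and hence lie in $\X$.
Now use the exact sequence $0\to\bigoplus_jX^{\ge-j}\to\bigoplus_jX^{\ge-j}\to X\to0$.

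(2) Suppose not, and take an ideal $\a$ maximal with $R/\a\notin\X$.
Then $\a\ne R$.
If $xy\in\a$ with $x,y\notin\a$, then the exact sequence
$$
0\to R/(\a:x)\to R/\a\to R/(\a+(x))\to0
$$
has its outer terms in $\X$, which is impossible.
So $\a$ is prime.
Each torsion module over the domain $R/\a$ is a quotient of a direct sum of modules $R/\b$ with $\b\supsetneq\a$.
That sum lies in $\X$, and the kernel of the surjection is again a torsion $R/\a$-module.
By (1), all torsion $R/\a$-modules lie in $\X$.
This applies to the cokernel of $R/\a\hookrightarrow\kappa(\a)$, and so $R/\a\in\X$, a contradiction.
\end{proof}

\begin{thm}[Neeman]\label{neeman}
The maps $\X\mapsto\supp\X$ and $\Phi\mapsto\D_\Phi$ are mutually inverse bijections between $\LL$ and $\SS$.
In particular, a complex with empty support is zero in $\D$.
\end{thm}

\begin{proof}
Lemma \ref{supp}(2) shows that $\kappa(\p)\in\D_\Phi$ if and only if $\p\in\Phi$, whence $\supp\D_\Phi=\Phi$.
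Let $\X\in\LL$ and $\Phi=\supp\X$, so that $\X\subseteq\D_\Phi$.
For each $X\in\D$ the subcategory
$$
\Y_X=\{Y\in\D\mid X\lt_RY\in\X\}
$$
is localizing.
Given $\p\in\Phi$, choose $X\in\X$ with $\p\in\supp X$.
Then $\Y_X$ contains the free modules, and hence all modules by Lemma \ref{gen}(1).
Thus $\X$ contains $X\lt_R\kappa(\p)$, and also $\kappa(\p)$ by Lemma \ref{supp}(1).

Now let $X\in\D_\Phi$.
The complex $X\lt_R\kappa(\p)$ is zero for $\p\notin\Phi$, and is a direct sum of shifts of $\kappa(\p)\in\X$ for $\p\in\Phi$.
So $\Y_X$ contains every $\kappa(\p)$.
Lemma \ref{gen}(2) gives $R\in\Y_X$, that is, $X\in\X$.
Hence $\X=\D_\Phi$.
The last assertion is the case $\X=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of $n$-wide and $n$-uniform subcategories}

In this section we use Koszul cohomology to compare $\M_\Phi$ with the injective modules it contains, and derive Theorem \ref{main}(1).
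Throughout, $\Phi$ is a subset of $\Spec R$.

\begin{nota}
For each prime $\p$ fix generators $x_1,\dots,x_r$, and let $K(\p)=\bigotimes_{j=1}^r(R\xrightarrow{x_j}R)$ be their Koszul complex, placed in degrees $0,\dots,r$.
For $X\in\D$ and $i\in\Z$ put
$$
\T_\p^i(X)=\H^i(K(\p)\otimes_RX)_\p.
$$
These functors take exact triangles to long exact sequences.
A Koszul complex over a field is exact unless all the defining elements are zero, so $K(\p)$ and its dual $K(\p)^*=\Hom_R(K(\p),R)$ both have support $\V(\p)$.
\end{nota}

\begin{lem}\label{koszul}
\begin{enumerate}[\rm(1)]
\item
For $X\in\D$, one has $\p\notin\supp X$ if and only if $\T_\p^i(X)=0$ for all $i\in\Z$.
\item
For a module $M$, one has $\T_\p^i(M)=0$ for $i<0$, and $\T_\p^0(M)\ne0$ if and only if $\p\in\Ass M$.
Hence $\Ass M\subseteq\supp M$, with equality when $M$ is injective.
\item
If $0\to M\to X^0\to\cdots\to X^{j-1}\to C\to0$ is exact with $X^0,\dots,X^{j-1}\in\M_\Phi$, then $\T_\p^{i+j}(M)\cong\T_\p^i(C)$ for all $i\in\Z$ and $\p\notin\Phi$.
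\end{enumerate}
\end{lem}

\begin{proof}
(1) The support of $R_\p$ consists of the primes contained in $\p$.
By Lemma \ref{supp}(1), the support of $K(\p)\otimes_RX\otimes_RR_\p$ is therefore $\{\p\}\cap\supp X$.
Apply the last assertion of Theorem \ref{neeman}.

(2) The complex $K(\p)\otimes_RM$ starts in degree zero, and $\T_\p^0(M)=(0:_M\p)_\p$.
This module is nonzero exactly when some element of $M$ has annihilator $\p$.
The inclusion now follows from (1), and the equality from Lemma \ref{supp}(2) and Remark \ref{matlis}.

(3) Split the sequence into short exact sequences and use (1).
\end{proof}

The key step is that a copresentation by arbitrary modules in $\M_\Phi$ can be traded for the minimal injective one.
This is a form of the depth sensitivity of Koszul complexes; compare \cite{FI} and \cite[Proposition 4.5]{cd}.

\begin{prop}\label{key}
For a module $M$ the following conditions are equivalent.
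\begin{enumerate}[\rm(a)]
\item
$\E^j(M)\in\M_\Phi$ for all $0\le j\le n$.
\item
There is an exact sequence $0\to M\to X^0\to\cdots\to X^n$ with all $X^j\in\M_\Phi$.
\item
$\T_\p^j(M)=0$ for all $0\le j\le n$ and $\p\notin\Phi$.
\end{enumerate}
For $n=\infty$ they say that $M\in\M_\Phi$.
Thus $\M_\Phi$ is $\ee$-closed and closed under $\infty$-kernels.
\end{prop}

\begin{proof}
We use Lemma \ref{koszul} throughout.
Clearly (a) implies (b).
Assume (b), and let $C^j$ be the image of the map into $X^j$.
For $\p\notin\Phi$ we get $\T_\p^j(M)\cong\T_\p^0(C^j)\subseteq\T_\p^0(X^j)=0$, which is (c).

Assume (c), let $j\le n$, and suppose inductively that $\E^i(M)\in\M_\Phi$ for $i<j$.
Then $\T_\p^0(\mho^jM)\cong\T_\p^j(M)=0$ for all $\p\notin\Phi$.
Hence $\supp\E^j(M)=\Ass\E^j(M)=\Ass\mho^jM\subseteq\Phi$, which proves (a).
For $n=\infty$, condition (c) means $\supp M\subseteq\Phi$.
\end{proof}

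Takahashi's classification follows, by his own argument \cite{Tak}.

\begin{cor}[Takahashi]\label{tak}
The maps $\X\mapsto\supp\X$ and $\Phi\mapsto\M_\Phi$ are mutually inverse bijections between $\EE$ and $\SS$.
\end{cor}

\begin{proof}
Proposition \ref{key} gives $\M_\Phi\in\EE$, and Lemma \ref{supp}(2) gives $\supp\M_\Phi=\Phi$.
Let $\X\in\EE$ and $\Phi=\supp\X$, so that $\X\subseteq\M_\Phi$.
For $\p\in\Phi$ choose $M\in\X$ with $\p\in\supp M$.
Since $\M_{\{\p\}^\complement}$ is $\ee$-closed and does not contain $M$, we have $\p\in\supp\E^j(M)=\Ass\E^j(M)$ for some $j$.
So $\e(R/\p)$ is a summand of $\E^j(M)$ and lies in $\X$.
Taking direct sums, we see that $\X$ and $\M_\Phi$ contain the same injective modules.
Both are $\ee$-closed, so they are equal.
\end{proof}

We can now compare the three filtrations.
The two implications involving condition (4) below are as in \cite[\S5]{MT}.

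\begin{thm}\label{filt}
The following conditions are equivalent, and for $n=\infty$ they hold for every $\Phi$.
\begin{enumerate}[\rm(1)]
\item
$\Phi$ is $n$-coherent.
\item
$\M_\Phi$ is closed under $n$-kernels.
\item
$\M_\Phi$ is closed under $n$-cokernels.
\item
$\D_\Phi$ is $n$-uniform.
\end{enumerate}
\end{thm}

\begin{proof}
$(3)\Rightarrow(1)$:
In the definition of $n$-coherence the $I_j$ lie in $\M_\Phi$, and hence so does $C$.
Take $J=\e(C)$.

$(2)\text{ and }(3)\Rightarrow(4)$:
For $X$ and $i$ as in the definition of $n$-uniformity, the sequences
$$
0\to\ZZ^iX\to X^i\to\cdots\to X^{i+n},\qquad X^{i-n}\to\cdots\to X^i\to X^i/\BB^iX\to0
$$
are exact, and the $X^j$ that appear lie in $\M_\Phi$.

For $n=\infty$, conditions (2) and (3) hold by Proposition \ref{key} and Lemma \ref{gen}(1), so this case is finished.
From now on let $n$ be finite.

$(1)\Rightarrow(2)$:
Let $M$ be an $n$-kernel of modules in $\M_\Phi$.
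By Proposition \ref{key} we have $\E^j(M)\in\M_\Phi$ for $j\le n$.
For $j>n$ the same follows by induction, since $n$-coherence applied to
$$
\E^{j-n-1}(M)\to\cdots\to\E^{j-1}(M)\to\mho^jM\to0
$$
gives $\Ass\E^j(M)=\Ass\mho^jM\subseteq\Phi$.
As $\M_\Phi$ is $\ee$-closed, it contains $M$.

$(2)\Rightarrow(3)$:
Let $0\to M\to X_n\to\cdots\to X_0\to C\to0$ be exact with all $X_j\in\M_\Phi$.
Then $M\in\M_\Phi$ by (2), and so $C\in\M_\Phi$ by Lemma \ref{koszul}(1)(3).

$(4)\Rightarrow(2)$:
Let $0\to M\to X^0\to\cdots\to X^n$ be exact with all $X^j\in\M_\Phi$.
Let $X$ be the complex $X^0\to\cdots\to X^n$ if $n>0$, and the exact complex $M\to X^0\to X^0/M$ in degrees $-1,0,1$ if $n=0$.
In both cases $X\in\D_\Phi$, and $n$-uniformity at $i=0$ gives $M\cong\ZZ^0X\in\M_\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Each $\X\in\EE_n$ is closed under $\infty$-kernels and $\E$-closed, so it is $\ee$-closed.
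It is also $\ominus$-closed, as noted in \cite[\S3]{MT}: an idempotent endomorphism $f$ of $X\in\X$ yields an exact sequence $0\to fX\to X\xrightarrow{1-f}X\xrightarrow{f}X\xrightarrow{1-f}\cdots$.
Thus $\EE_n\subseteq\EE$.
By Theorem \ref{filt},
$$
\M_\Phi\in\EE_n\iff\Phi\in\SS_n\iff\D_\Phi\in\LL_n,
$$
and $\SS_\infty=\SS$.
So the bijections $\EE\to\SS\leftarrow\LL$ of Corollary \ref{tak} and Theorem \ref{neeman} restrict to bijections $\EE_n\to\SS_n\leftarrow\LL_n$.
The inclusions $\SS_n\subseteq\SS_{n+1}$ hold by definition, and the bijections transport the middle row of the diagram to the other two.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classifications by restriction}

It remains to treat direct products and to identify the cases $n=0,1$.
We begin with $n=1$, which is due to Krause \cite{Kra}.
The subcategory $\overline\X$ below comes from \cite{Tak}, and a similar use of it is made in the last remark of \cite[\S5]{MT}.

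\begin{prop}\label{one}
The set $\EE_1$ consists of the $\oplus$-closed wide subcategories of $\Mod R$, and $\LL_1$ consists of the cohomology-closed localizing subcategories of $\D$.
\end{prop}

\begin{proof}
Let $\X\subseteq\Mod R$ be wide and $\oplus$-closed.
It is $\ominus$-closed, since summands are kernels of idempotents.
By the long exact cohomology sequence, $\overline\X=\{X\in\D\mid\H^iX\in\X\text{ for all }i\}$ is localizing.
Theorem \ref{neeman} gives $\overline\X=\D_\Phi$ for some $\Phi$, and then $\X=\M_\Phi$.
In particular $\X$ is $\E$-closed, which proves the first claim.

If $\D_\Psi\in\LL_1$, we may take $\X=\M_\Psi$ above.
Then $\Phi=\Psi$, so $\D_\Psi=\overline\X$ is cohomology-closed.
Conversely, let $\D_\Psi$ be cohomology-closed.
The kernel of a map in $\M_\Psi$ is a cohomology module of a two-term complex in $\D_\Psi$, so it lies in $\M_\Psi$.
Hence $\D_\Psi\in\LL_1$ by Theorem \ref{filt}.
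\end{proof}

Next comes Gabriel's classification \cite{Gab}.

\begin{prop}\label{zero}
The set $\EE_0$ consists of the localizing subcategories of $\Mod R$, and $\SS_0$ consists of the specialization-closed subsets of $\Spec R$.
\end{prop}

\begin{proof}
A localizing subcategory of $\Mod R$ is wide, and hence $\E$-closed by Proposition \ref{one}.
This gives the first claim.

Let $\Phi$ be specialization-closed.
Since $\supp M_\p=\{\q\in\supp M\mid\q\subseteq\p\}$, a module $M$ lies in $\M_\Phi$ if and only if $M_\p=0$ for all $\p\notin\Phi$.
So $\M_\Phi$ is closed under submodules, and $\Phi\in\SS_0$ by Theorem \ref{filt}.
Conversely, let $\Phi\in\SS_0$, $\p\in\Phi$ and $\p\subseteq\q$.
Then $\M_\Phi$ contains the subquotient $R/\q$ of $\kappa(\p)$, and so $\q\in\Ass R/\q\subseteq\Phi$.
\end{proof}

Everything that is left follows from the next lemma.
Its triangle is the familiar one of local cohomology.

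\begin{lem}\label{tri}
Let $W$ be a specialization-closed subset of $\Spec R$.
\begin{enumerate}[\rm(1)]
\item
One has $\D_W^\perp=\D_{W^\complement}$.
\item
There is an exact triangle $A\to R\to B\to A[1]$ with $A\in\D_W$ and $B\in\D_{W^\complement}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $Y\in\D$.
The complexes $X$ with $\RHom_R(X,Y)\cong0$ form a localizing subcategory.
As $W=\bigcup_{\p\in W}\supp K(\p)^*$, Theorem \ref{neeman} shows that it contains $\D_W$ if and only if it contains $K(\p)^*$ for all $\p\in W$.
Now $\RHom_R(K(\p)^*,Y)\cong K(\p)\otimes_RY$ has support $\V(\p)\cap\supp Y$.
So the last condition says that $W\cap\supp Y=\emptyset$.

(2) For a module $N$, let $\Gamma N$ be the kernel of $N\to\prod_{\p\notin W}N_\p$.
The functor $\Gamma$ preserves direct sums.
By Remark \ref{matlis}, $\Gamma\e(R/\q)$ is $\e(R/\q)$ for $\q\in W$ and is zero otherwise.
Take an injective resolution $I$ of $R$, and put $A=\Gamma I$ and $B=I/\Gamma I$.
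Then the terms of $A$ lie in $\M_W$, and those of $B$ lie in $\M_{W^\complement}$.

It remains to note that any complex $X$ with terms in $\M_\Phi$ lies in $\D_\Phi$.
Indeed, $K(\p)$ is bounded, so $\T_\p^i(X)=\T_\p^i(X')$ for a large enough bounded hard truncation $X'$ of $X$.
As $X'\in\D_\Phi$, this module is zero for $\p\notin\Phi$.
\end{proof}

\begin{prop}\label{prod}
A subset $\Phi$ of $\Spec R$ is generalization-closed if and only if $\D_\Phi$ is $\Pi$-closed, if and only if $\M_\Phi$ is $\Pi$-closed.
\end{prop}

\begin{proof}
If $\Phi$ is generalization-closed, then $\D_\Phi=\D_{\Phi^\complement}^\perp$ by Lemma \ref{tri}(1), and this is $\Pi$-closed.
If $\D_\Phi$ is $\Pi$-closed, then so is $\M_\Phi$.

Suppose that $\M_\Phi$ is $\Pi$-closed, and let $\p\subseteq\q\in\Phi$.
For each nonzero $x\in R/\p$, the nonzero map $Rx\cong R/\p\twoheadrightarrow R/\q\hookrightarrow\e(R/\q)$ extends to $R/\p$.
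Thus $R/\p$ embeds in a product $P$ of copies of $\e(R/\q)$.
Since $P\in\M_\Phi$, we get $\p\in\Ass P\subseteq\Phi$.
\end{proof}

The first assertion below is Neeman's \cite{Nee}.
The idea of deducing it from closure under products is taken from \cite[\S6]{MT}.

\begin{prop}\label{smash}
The set $\LL_0$ consists of the smashing subcategories of $\D$.
The set $\SS'_0$ consists of the clopen subsets of $\Spec R$, and $\LL'_0$ consists of the bismashing subcategories of $\D$.
\end{prop}

\begin{proof}
Let $W$ be specialization-closed, and tensor the triangle of Lemma \ref{tri} with $X\in\D$.
We have $A\lt_RX\in\D_W$ and $B\lt_RX\in\D_{W^\complement}=\D_W^\perp$.
Hence $A\lt_R-$ is right adjoint to the inclusion of $\D_W$, and it preserves direct sums.
So $\D_W$ is smashing.

Conversely, let $\X$ be smashing, with right adjoint $G$.
A coreflective subcategory is $\oplus$-closed, so $\X=\D_\Phi$ for some $\Phi$.
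The subcategory $\X^\perp$ is thick and $\Pi$-closed, and it is $\oplus$-closed because it is the kernel of $G$.
By Theorem \ref{neeman} and Proposition \ref{prod}, it equals $\D_\Psi$ with $\Psi$ generalization-closed.
Since $\RHom_R(X,\kappa(\p))$ is the $\kappa(\p)$-dual of $X\lt_R\kappa(\p)$, we have $\kappa(\p)\in\X^\perp$ if and only if $\p\notin\Phi$.
Thus $\Phi=\Psi^\complement$ is specialization-closed, and $\X\in\LL_0$ by Proposition \ref{zero} and Theorem \ref{filt}.

A subset closed under both specialization and generalization is a union of irreducible components of $\Spec R$, and so is its complement.
There are finitely many components, so the subset is clopen.
The converse is clear, and this describes $\SS'_0$.

A bismashing subcategory is smashing and $\Pi$-closed, so it lies in $\LL'_0$.
Conversely, let $\D_\Phi\in\LL'_0$.
Then $\Phi$ is clopen by the above and Proposition \ref{prod}, so $\Phi=\V(1-e)$ for an idempotent $e\in R$.
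In the decomposition $X=eX\oplus(1-e)X$ the summands have supports $\supp X\cap\Phi$ and $\supp X\setminus\Phi$.
Hence $\D_\Phi=\{X\in\D\mid(1-e)X\cong0\}$, and $X\mapsto eX$ is both left and right adjoint to its inclusion.
This functor preserves direct sums and products, so $\D_\Phi$ is bismashing.
\end{proof}

Our last result is obtained in \cite{epi} by way of ring epimorphisms.
Here the adjoints are read off from the same triangle.

\begin{prop}\label{giraud}
The set $\EE'_1$ consists of the bireflective Giraud subcategories of $\Mod R$.
\end{prop}

\begin{proof}
Let $\X$ be bireflective Giraud, with exact left adjoint $\ell$.
Being reflective and coreflective, $\X$ is closed under limits and colimits, and in particular under kernels, cokernels, direct sums and direct products.
A module $M$ lies in $\X$ exactly when the unit $M\to\ell M$ is an isomorphism, so $\X$ is closed under extensions by the five lemma.
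Hence $\X\in\EE'_1$ by Proposition \ref{one}.

Conversely, let $\M_\Phi\in\EE'_1$.
Then $\D_\Phi$ is cohomology-closed by Proposition \ref{one}, and $W=\Phi^\complement$ is specialization-closed by Proposition \ref{prod}.
Take the triangle of Lemma \ref{tri} for $W$, and let $M$ be any module.
Since $A\lt_RM\in\D_W$ and $\D_\Phi=\D_W^\perp$, there are natural isomorphisms
\begin{equation}\label{adj}
\Hom_\D(B\lt_RM,N[i])\cong\Hom_\D(M,N[i])\qquad(N\in\M_\Phi,\ i\in\Z).
\end{equation}
The module $H=\H^{-i}(B\lt_RM)$ lies in $\M_\Phi$, so we may take $N=\e(H)$.
Then the left side is $\Hom_R(H,\e(H))$, while the right side vanishes for $i\ne0$.
Hence $B\lt_RM$ has cohomology only in degree zero, for every $M$.
This means that $B$ is isomorphic to a flat module $S$.
By \eqref{adj} with $i=0$, the exact functor $S\otimes_R-\colon\Mod R\to\M_\Phi$ is left adjoint to the inclusion.

Finally, let $N$ be any module.
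For $X\in\D_W$ we have $X\lt_RS\cong0$, because the supports are disjoint.
By adjunction, $\RHom_R(S,N)\in\D_W^\perp=\D_\Phi$, and hence $\Hom_R(S,N)\in\M_\Phi$.
For $M\in\M_\Phi$ the unit $M\to S\otimes_RM$ is an isomorphism, so
$$
\Hom_R(M,\Hom_R(S,N))\cong\Hom_R(S\otimes_RM,N)\cong\Hom_R(M,N).
$$
Thus $\Hom_R(S,-)$ is right adjoint to the inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)(3)]
Part (2) follows from part (1) and Proposition \ref{prod}.
In part (3), the entries for $\SS_1$ and $\SS'_1$ hold by definition.
Proposition \ref{one} gives those for $\EE_1$ and $\LL_1$, and hence for $\LL'_1$.
Proposition \ref{zero} gives those for $\EE_0$ and $\SS_0$, and hence for $\EE'_0$.
The entries for $\LL_0$, $\SS'_0$ and $\LL'_0$ are Proposition \ref{smash}, and the one for $\EE'_1$ is Proposition \ref{giraud}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
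\begin{thebibliography}{99}
\bibitem{AJL}
{\sc L. Alonso Tarr\'{\i}o; A. Jerem\'{\i}as L\'opez; E. Loureiro Novo}, Localizing and colocalizing subcategories on schemes, \texttt{arXiv:2405.10383}.
\bibitem{epi}
{\sc L. Angeleri H\"ugel; F. Marks; J. \v{S}\v{t}ov\'{\i}\v{c}ek; R. Takahashi; J. Vit\'oria}, Flat ring epimorphisms and universal localisations of commutative rings, \texttt{arXiv:1807.01982}.
\bibitem{BGS}
{\sc S. Balchin; J. O. G\'omez; G. Stevenson}, The importance of being isolated, \texttt{arXiv:2605.19617}.
\bibitem{BN}
{\sc M. B\"okstedt; A. Neeman}, Homotopy limits in triangulated categories, {\em Compositio Math.} {\bf 86} (1993), 209--234.
\bibitem{Fox}
{\sc H.-B. Foxby}, Bounded complexes of flat modules, {\em J. Pure Appl. Algebra} {\bf 15} (1979), 149--172.
\bibitem{FI}
{\sc H.-B. Foxby; S. Iyengar}, Depth and amplitude for unbounded complexes, {\em Contemp. Math.} {\bf 331} (2003), 119--137.
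\bibitem{Gab}
{\sc P. Gabriel}, Des cat\'egories ab\'eliennes, {\em Bull. Soc. Math. France} {\bf 90} (1962), 323--448.
\bibitem{Kra}
{\sc H. Krause}, Thick subcategories of modules over commutative noetherian rings (with an appendix by S. Iyengar), {\em Math. Ann.} {\bf 340} (2008), 733--747.
\bibitem{cd}
{\sc H. Matsui; T. T. Nam; R. Takahashi; N. M. Tri; D. N. Yen}, Cohomological dimensions of specialization-closed subsets and subcategories of modules, \texttt{arXiv:1912.05776}.
\bibitem{MT}
{\sc H. Matsui; R. Takahashi}, Filtrations in module categories, derived categories and prime spectra, \texttt{arXiv:1912.10584}.
\bibitem{M}
{\sc H. Matsumura}, {\em Commutative ring theory}, Cambridge Studies in Advanced Mathematics 8, Cambridge University Press, 1986.
\bibitem{NY}
{\sc T. Nakamura; Y. Yoshino}, Localization functors and cosupport in derived categories of commutative Noetherian rings, {\em Pacific J. Math.} {\bf 296} (2018), 405--435.
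\bibitem{Nee}
{\sc A. Neeman}, The chromatic tower for $D(R)$ (with an appendix by M. B\"okstedt), {\em Topology} {\bf 31} (1992), 519--532.
\bibitem{Nee11}
{\sc A. Neeman}, Colocalizing subcategories of $D(R)$, {\em J. Reine Angew. Math.} {\bf 653} (2011), 221--243.
\bibitem{Spa}
{\sc N. Spaltenstein}, Resolutions of unbounded complexes, {\em Compositio Math.} {\bf 65} (1988), 121--154.
\bibitem{Tak}
{\sc R. Takahashi}, On localizing subcategories of derived categories, {\em J. Math. Kyoto Univ.} {\bf 49} (2009), 771--783.
\end{thebibliography}
\end{document}
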